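\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\img}{\mathbf{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Msp}{\mathcal{M}_+}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\jfn}{\mathsf{j}}
\newcommand{\yc}{y_{\mathrm{c}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
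\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Ip}[1]{\big\langle #1\big\rangle}
\newcommand{\IP}[1]{\Big\langle #1\Big\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Uniqueness of the stochastic heat flow by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The critical two-dimensional Stochastic Heat Flow (SHF) is the scaling limit of planar directed polymers in the critical window.
Tsai \cite{Tsa24} proved that its law is determined by the Chapman--Kolmogorov equation, independent increments, and the first four moments.
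We give a short proof of this theorem under the same hypotheses.
Finite-rank projections reduce it to Lindeberg's exchange for products of independent random matrices.
By positivity, the total error of the exchange is at most the integral of one fixed integrable function over a shrinking strip.
The proof needs neither a short-time decay rate nor weighted $L^p$ estimates for the delta-Bose gas.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

In two dimensions, the heat equation with multiplicative spacetime white noise is critical, and the usual solution theories do not apply to it.
Yet if the noise is regularized and its strength is sent to zero within a narrow window, a non-Gaussian flow of random measures survives in the limit.
This is the critical two-dimensional Stochastic Heat Flow (SHF).
It also governs the partition functions of planar directed polymers; see \cite{CSZ24} for a survey.

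The moments of the limit were found before the limit itself: the second in \cite{BC98}, the third in \cite{CSZ19}, and all of them in \cite{GQT21}.
Caravenna, Sun, and Zygouras \cite{CSZ23} then constructed the SHF from discrete polymers.
Tsai \cite{Tsa24} showed that it is singled out by a few axioms, which involve only four moments.
His theorem has since been used to identify the SHF in other constructions and models, for example in \cite{CT25,DHP26}.

Most of the work in Tsai's proof goes into a short-time estimate for the delta-Bose gas in weighted $L^p$ spaces.
In this paper we prove the theorem without that estimate.
Apart from textbook facts, the only result we quote is that the operators in the statement of the theorem form a semigroup of bounded operators on $L^2$.

We first recall the axioms from \cite{Tsa24}.
Fix $\theta\in\R$, and let $\cQ^n(t)$ be the $n$-particle delta-Bose semigroup on $L^2(\R^{2n})$ with parameter $\theta$; it is defined in Section~\ref{s.bose}.
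All functions are real, and $\ip{\cdot,\cdot}$ is the $L^2$ inner product.
The space $\Msp(\R^4)$ of positive, locally finite measures on $\R^2\times\R^2$ carries the vague topology.
We write $\mu f:=\int f\,\d\mu$ and $\mu(g,g'):=\mu(g\otimes g')$.

\begin{defn}\label{d.molli}
An \textbf{$L^2$-applicable mollifier} is a sequence of nonnegative $u_\ell\in L^2(\R^2)\cap C(\R^2)$ such that the operators $\cU_\ell$ with kernels $u_\ell(x-x')$ are bounded on $L^2(\R^2)$ and tend strongly to the identity.
For $\mu,\nu\in\Msp(\R^4)$, the measure $\mu\bullet_{u_\ell}\nu$ is given by
\begin{align}
	(\mu\bullet_{u_\ell}\nu)f
	:=
	\int_{\R^8}\mu(\d x_1,\d x_2)\,u_\ell(x_2-x_3)\,\nu(\d x_3,\d x_4)\,f(x_1,x_4),
\end{align}
provided that the integral converges absolutely for all $f\in\Cc(\R^4)$.
\end{defn}

\begin{defn}\label{d.shf}
An $\Msp(\R^4)$-valued process $Z=(Z_{s,t})_{s\leq t}$ is an \textbf{SHF($\theta$)} when it has the following properties.
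\begin{enumerate}[leftmargin=24pt,label=(\alph*)]
\item\label{a.cont}
The map $(s,t)\mapsto Z_{s,t}$ is continuous.
\item\label{a.ck}
For each $r<s<t$ there is an $L^2$-applicable mollifier, possibly depending on $r,s,t$, along which $Z_{r,s}\bullet_{u_\ell}Z_{s,t}$ is defined and tends to $Z_{r,t}$ vaguely in probability.
\item\label{a.ind}
The measures $Z_{t_0,t_1},\ldots,Z_{t_{N-1},t_N}$ are independent whenever $t_0<\cdots<t_N$.
\item\label{a.mom}
If $1\leq n\leq 4$, $s<t$, and $g_i,g'_i\in L^2(\R^2)$, then
\begin{align}
	\label{e.mom}
	\E\prod_{i=1}^n Z_{s,t}(g_i,g'_i)
	=
	\IP{\bigotimes_{i=1}^n g_i,\ \cQ^n(t-s)\bigotimes_{i=1}^n g'_i}.
\end{align}
\end{enumerate}
\end{defn}

The result we reprove is the following.
Existence, which is \cite[Proposition~1.5]{Tsa24}, is neither used nor revisited here.

\begin{thm}[{\cite[Theorem~1.3]{Tsa24}}]\label{t.main}
Any two SHF($\theta$) have the same law.
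\end{thm}

\subsection{Switches, projections, proof ideas}
\label{s.ideas}
We keep the strategy of \cite{Tsa24}.
Partition a time interval $[0,\tau]$, factor two flows $Z$ and $\tZ$ accordingly, and trade the factors of $Z$ for those of $\tZ$ one at a time.
Since the moments match, the total error is controlled by
\begin{align}
	\label{e.error}
	\sum_{i=1}^N \Ip{\psi,\ \cQ^4(t_{i-1})\,\cW(t_i-t_{i-1})\,\cQ^4(\tau-t_i)\,\psi},
\end{align}
where $\cW$ gives the centered fourth moment of the flow and $\psi$ is a test function.

Our main change is in the proof that \eqref{e.error} tends to zero with the mesh.
In \cite[Lemma~3.1]{Tsa24}, the operator $\cW(t)$ is separated from its neighbors and bounded by a power of $t$ on an exponentially weighted $L^p$ space, with $p>6$.
That route takes weighted $L^p$ bounds on all the building blocks of $\cQ^4$, a summation lemma for singular time convolutions, a regrouping of the diagrams by the order in which the particles first collide, and an induction on the regrouped operators.

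We instead keep the three operators together.
The kernel of $\cQ^4$ is a sum of nonnegative weights over collision histories, in which one pair of particles interacts for a while, then a different pair does, and so on.
Call the time gap $(u,v)$ between two such stretches a \emph{switch}.
A history contributes to $\cW$ only if all four particles collide, so it must contain a switch.
Composing with $\cQ^4$ on both sides merely extends the history to $[0,\tau]$.
Hence the $i$th term of \eqref{e.error} is at most the integral, over the triangle $t_{i-1}<u<v<t_i$, of the density $\rho(u,v)$ of switches in $[0,\tau]$.
This density does not depend on the partition, and it is integrable for the same reason that the series defining $\cQ^4$ converges.
The triangles are disjoint and their total area tends to zero, so \eqref{e.error} does too.

The second change is to place finite-rank projections, rather than mollifiers, between the factors.
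One second-moment identity shows that this is allowed.
The factors then become finite random matrices, and every mixed product of $Z$ and $\tZ$ is a finite sum.
This replaces the construction of multifold products of random measures in \cite[Section~2.2]{Tsa24}.

\subsection{Generalization}
\label{s.general}
Like the original proof, ours needs no continuity and only a dense set of times.

\begin{thm}[{\cite[Theorem~1.9]{Tsa24}}]\label{t.dense}
Let $G\subset\R$ be a deterministic dense set.
Suppose that two $\Msp(\R^4)$-valued processes $Z$ and $\tZ$, indexed by the pairs $s<t$ in $G$, satisfy Definition~\ref{d.shf}\ref{a.ck}--\ref{a.mom} at times in $G$.
Then their finite-dimensional distributions agree.
\end{thm}

Theorem~\ref{t.main} follows by taking $G=\R$, because the law of a continuous process on $\{s\leq t\}$ is determined by its finite-dimensional distributions on $\{s<t\}$.

\subsection{Related literature}
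\label{s.lit}
The closest work is \cite{Tsa24}, which contains the only earlier proof of Theorem~\ref{t.main} that we know.
Besides the exchange scheme, we take from it the formula \eqref{e.centered} for the centered moment, and the idea of comparing two regularizations of a product through moments and strong convergence.
Its short-time estimate says more than our Lemma~\ref{l.key}, since it has a rate and covers all even moments; the rate is used, for example, in \cite{GT25}.
The product $\bullet$ goes back to Clark and Mian \cite{CM24}.
Parekh \cite{Par24} proved a one-dimensional analog of Theorem~\ref{t.dense} by a martingale argument that is specific to that dimension.

The delta-Bose semigroup was constructed in \cite{GQT21}, building on \cite{DFT94,DR04}.
The identity \eqref{e.renewal} and the device of cutting diagrams at an intermediate time come from the verification of the semigroup property in \cite[Section~8]{GQT21}.
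Lemma~\ref{l.laplace} is also standard.
Its main ingredient is an $L^2$ bound from \cite{DFT94}, which we prove by the Schur test of \cite{GH22}.

\subsection*{Outline}
Section~\ref{s.tools} recalls the semigroup and puts the Chapman--Kolmogorov equation in matrix form.
Section~\ref{s.unique} contains the proof of Theorem~\ref{t.dense}.
For completeness, the appendix proves the two standard facts \eqref{e.renewal} and Lemma~\ref{l.laplace}.

\section{Notation and tools}
\label{s.tools}

\subsection{The delta-Bose semigroup}
\label{s.bose}
Kernels are composed by integrating out the middle variable and are compared pointwise.
We write $\cF^\top$ for the transpose of $\cF$ and, for time-dependent kernels,
\begin{align*}
	(\cF*\cG)(t):=\int_0^t\d u\,\cF(u)\,\cG(t-u),
	\qquad
	\widehat{\cF}(\lambda):=\int_0^\infty\d t\,e^{-\lambda t}\cF(t).
\end{align*}
All kernels in this subsection and in Section~\ref{s.key} take values in $[0,\infty]$.
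By Tonelli's theorem, their sums and integrals may be rearranged whether or not they converge.

Let $\hk(t,x):=e^{-|x|^2/2t}/(2\pi t)$ for $x\in\R^2$.
Fix the number $n$ of particles, and let $\cP(t,x,x'):=\prod_{i=1}^n\hk(t,x_i-x'_i)$ for $x,x'\in\R^{2n}$.
To each pair $\alpha=\{i,j\}\subset\{1,\ldots,n\}$ attach the collision plane $H_\alpha:=\{y\in\R^{2n}:y_i=y_j\}$.
It carries Lebesgue measure in the coordinates $\yc:=y_i=y_j$ and $(y_k)_{k\notin\alpha}$.
Let $H$ be the disjoint union of these planes.
For $x\in\R^{2n}$, $y\in H_\alpha$, and $y'\in H_\beta$, set
\begin{align*}
	\cI(t,x,y):=\cP(t,x,y),
	\quad
	\cS(t,y,y'):=\ind_{\alpha\neq\beta}\,\cP(t,y,y'),
	\quad
	\cD(t,y,y'):=\ind_{\alpha=\beta}\,\cP(t,y,y').
\end{align*}
These are the \emph{incoming} kernel on $\R^{2n}\times H$, and the \emph{switching} and \emph{diagonal} kernels on $H\times H$.
The semigroup property of $\cP$ gives
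\begin{align}
	\label{e.heat}
	\cI(s+t)=\cP(s)\,\cI(t),
	\qquad
	(\cD+\cS)(s+t)=\cI(s)^\top\cI(t).
\end{align}
Since $4\pi t\,\hk(t,x)^2=\hk(t/2,x)$, the kernel $\cT(t):=4\pi t\,\cD(t)$ is a heat kernel on each $H_\alpha$, with $\yc$ running at half speed.
In particular, $\cT$ is a contraction semigroup on $L^2(H)$.
Put
\begin{align}
	\label{e.J}
	\jfn(t):=\int_0^\infty\d u\,\frac{t^{u-1}e^{\theta u}}{\Gamma(u)},
	\qquad
	\cJ(t):=4\pi\,\jfn(t)\,\cT(t).
\end{align}
The delta-Bose semigroup is the symmetric kernel
\begin{align}
	\label{e.Q}
	\cQ^n:=\cP+\cI*\cK*\cI^\top,
	\qquad
	\cK:=\cJ+\cJ*\cS*\cJ+\cJ*\cS*\cJ*\cS*\cJ+\cdots.
\end{align}
For $n=1$ there are no pairs, and $\cQ^1=\cP$.
Recording the plane on which each factor $\cJ$ acts expands $\cI*\cK*\cI^\top$ into terms indexed by sequences $(\alpha_1,\ldots,\alpha_m)$ of pairs with $m\geq1$ and $\alpha_k\neq\alpha_{k+1}$.
We call these terms \textbf{diagrams} and $m$ their length.
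This expanded form of \eqref{e.Q} is the one written in \cite{GQT21,Tsa24}.

\begin{prop}[{\cite[Theorem~1.1(a)]{GQT21}}]\label{p.sg}
Let $\cQ^n(0)$ be the identity.
For all $s,t\geq0$, the operator $\cQ^n(t)$ is bounded on $L^2(\R^{2n})$, and $\cQ^n(s)\cQ^n(t)=\cQ^n(s+t)$.
\end{prop}

From now on, \emph{kernels without a superscript refer to $n=4$}.
We write $\cQ:=\cQ^4$ and
\begin{align}
	\cA:=\cI*\cK.
\end{align}
Thus $\cA(t)$ collects the histories that end with a collision at time $t$.
We need two standard facts, which are proven in the appendix.
The first is the identity
\begin{align}
	\label{e.renewal}
	\jfn(s+t)=\int_0^s\d u\int_0^t\d v\ \frac{\jfn(s-u)\,\jfn(t-v)}{u+v},
	\qquad s,t>0.
\end{align}
The second expresses the geometric convergence of the series in \eqref{e.Q}.

\begin{lem}\label{l.laplace}
For large $\lambda$, the kernels $\widehat{\cA}(\lambda)$ and $\widehat{\cS}(\lambda)$ define bounded operators between the corresponding $L^2$ spaces.
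\end{lem}

Finally, let $\cW$ be the sum of the diagrams with $\alpha_1\cup\cdots\cup\alpha_m=\{1,2,3,4\}$, so that $0\leq\cW\leq\cQ$.
Definition~\ref{d.shf}\ref{a.mom} implies
\begin{align}
	\label{e.centered}
	\E\prod_{i=1}^4\big(Z_{s,t}-\E Z_{s,t}\big)(g_i,g'_i)
	=
	\IP{\bigotimes_{i=1}^4 g_i,\ \cW(t-s)\bigotimes_{i=1}^4 g'_i}.
\end{align}
To see this, expand the product according to the set $\omega$ of indices at which $Z_{s,t}$ is chosen.
Each $i\notin\omega$ contributes the kernel $-\hk(t-s,x_i-x'_i)$.
In a diagram, a particle $i$ that belongs to no pair contributes $\hk(t-s,x_i-x'_i)$, once its intermediate positions are integrated out.
So the kernel of the term indexed by $\omega$ is $(-1)^{4-|\omega|}$ times the sum of $\cP$ and all diagrams with $\bigcup_k\alpha_k\subset\omega$.
By inclusion--exclusion, the sum over $\omega$ leaves exactly the diagrams in $\cW$.

\subsection{The Chapman--Kolmogorov equation in matrix form}
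\label{s.ck}
Fix an orthonormal basis $e_1,e_2,\ldots$ of $L^2(\R^2)$ that lies in $\Cc(\R^2)$, and let $\Pi_k$ be the projection with kernel $\sum_{a\leq k}e_a(x)e_a(x')$.
Then $\Pi_k$ tends strongly to the identity $\ind$.
Recall that strongly convergent sequences of operators are bounded in norm, so their products and tensor products also converge strongly.

\begin{lem}\label{l.ck}
Let $Z$ be as in Theorem~\ref{t.dense}.
For $r<s<t$ in $G$ and $g,g'\in\Cc(\R^2)$,
\begin{align*}
	\sum_{a\leq k}Z_{r,s}(g,e_a)\,Z_{s,t}(e_a,g')
	\longrightarrow
	Z_{r,t}(g,g')
	\qquad\text{in mean square as }k\to\infty.
\end{align*}
\end{lem}

\begin{proof}
Let $\cB$ be a continuous kernel on $\R^2\times\R^2$ whose absolute value defines a bounded operator on $L^2(\R^2)$, and set
\begin{align*}
	X(\cB):=\int_{\R^8}g(x_1)\,Z_{r,s}(\d x_1,\d x_2)\,\cB(x_2,x_3)\,Z_{s,t}(\d x_3,\d x_4)\,g'(x_4).
\end{align*}
By \eqref{e.mom}, the measures $\E Z_{r,s}^{\otimes2}$ and $\E Z_{s,t}^{\otimes2}$ have the kernels $\cQ^2(s-r)$ and $\cQ^2(t-s)$ as densities.
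Independence and Fubini's theorem therefore give
\begin{align}
	\label{e.second}
	\E\big[X(\cB)^2\big]
	=
	\Ip{g^{\otimes2},\ \cQ^2(s-r)\,\cB^{\otimes2}\,\cQ^2(t-s)\,g'^{\otimes2}}.
\end{align}
The same computation with $|g|,|\cB|,|g'|$ has a finite result, which shows that $X(\cB)$ converges absolutely almost surely and justifies the use of Fubini's theorem.

Take $\cB=\cU_\ell-\Pi_k$, with the mollifier supplied by Definition~\ref{d.shf}\ref{a.ck}.
As $\ell\to\infty$, the variable $X(\cU_\ell)$ tends to $Z_{r,t}(g,g')$ in probability.
By Fatou's lemma and \eqref{e.second},
\begin{align*}
	\E\big[\big(Z_{r,t}(g,g')-X(\Pi_k)\big)^2\big]
	\leq
	\Ip{g^{\otimes2},\ \cQ^2(s-r)\,(\ind-\Pi_k)^{\otimes2}\,\cQ^2(t-s)\,g'^{\otimes2}}.
\end{align*}
The right side tends to zero as $k\to\infty$, and $X(\Pi_k)$ is the sum in the statement.
\end{proof}

Now let $t_0<\cdots<t_N$ lie in $G$, and write $Z_i:=Z_{t_{i-1},t_i}$.
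Consider a test function
\begin{align}
	\label{e.f}
	f=\sum_{b=1}^M g_b\otimes g'_b,
	\qquad g_b,g'_b\in\Cc(\R^2).
\end{align}
For $\vec k=(k_1,\ldots,k_{N-1})$ and bilinear forms $\mu_1,\ldots,\mu_N$ on $\Cc(\R^2)$, define the matrix product
\begin{align*}
	F_{\vec k}(\mu_1,\ldots,\mu_N)
	:=
	\sum_{b=1}^M\ \sum_{a_1\leq k_1}\cdots\sum_{a_{N-1}\leq k_{N-1}}
	\mu_1(g_b,e_{a_1})\,\mu_2(e_{a_1},e_{a_2})\cdots\mu_N(e_{a_{N-1}},g'_b).
\end{align*}
It is linear in each $\mu_i$.
Finite sums and products preserve convergence in probability, so we may use Lemma~\ref{l.ck} to merge the last two factors, and repeat.
This yields
\begin{align}
	\label{e.ck}
	Z_{t_0,t_N}f
	=
	\lim_{k_1\to\infty}\cdots\lim_{k_{N-1}\to\infty}F_{\vec k}(Z_1,\ldots,Z_N),
\end{align}
where each limit is in probability and the innermost is taken first.

\section{Uniqueness, proof of Theorem~\ref{t.dense}}
\label{s.unique}

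It is enough to show that, for $s<t$ in $G$ and $f$ as in \eqref{e.f},
\begin{align}
	\label{e.goal}
	\E\exp(\img\,Z_{s,t}f)=\E\exp(\img\,\tZ_{s,t}f).
\end{align}
Indeed, such $f$ form a vector space, so \eqref{e.goal} says that the families $Z_{s,t}(g,g')$ and $\tZ_{s,t}(g,g')$, indexed by $g,g'\in\Cc(\R^2)$, have the same law.
Given $t_0<\cdots<t_N$ in $G$, independence extends this to the joint law of the families over the intervals $[t_{i-1},t_i]$.
By \eqref{e.ck}, every $Z_{t_i,t_j}(g,g')$ is an iterated limit in probability of polynomials in these variables, and the same polynomials serve for $\tZ$.
Hence the joint laws over all the intervals $[t_i,t_j]$ agree.
Lastly, the maps $\mu\mapsto\mu(g,g')$ generate the Borel $\sigma$-algebra of $\Msp(\R^4)$, since every function in $\Cc(\R^4)$ is a uniform limit of functions \eqref{e.f} supported in a fixed compact set.

\subsection{Lindeberg's method for matrices}
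\label{s.lindeberg}
Realize $Z$ and $\tZ$ independently on one probability space, and take a partition $s=t_0<\cdots<t_N=t$ in $G$.
Note that $\E Z_i=\E\tZ_i$.
For fixed $\vec k$, let $Y_i$, $V_i$, and $\tV_i$ be the values of
\begin{align*}
	\mu\longmapsto F_{\vec k}(\tZ_1,\ldots,\tZ_{i-1},\mu,Z_{i+1},\ldots,Z_N)
\end{align*}
at $\mu=\E Z_i$, at $\mu=Z_i-\E Z_i$, and at $\mu=\tZ_i-\E\tZ_i$, respectively.
Condition on the $N-1$ other factors.
Then $Y_i$ is constant, and by \eqref{e.mom} the variables $V_i$ and $\tV_i$ have the same first four conditional moments.
Since $e^{\img x}$ differs from its cubic Taylor polynomial by at most $x^4/24$,
\begin{align*}
	\big|\E e^{\img(Y_i+V_i)}-\E e^{\img(Y_i+\tV_i)}\big|
	\leq\tfrac1{12}\,\E V_i^4.
\end{align*}
By linearity, $Y_i+\tV_i=Y_{i+1}+V_{i+1}$.
The differences thus telescope, and
\begin{align}
	\label{e.lindeberg}
	\big|\E e^{\img F_{\vec k}(Z_1,\ldots,Z_N)}-\E e^{\img F_{\vec k}(\tZ_1,\ldots,\tZ_N)}\big|
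	\leq\frac1{12}\sum_{i=1}^N\E V_i^4.
\end{align}

Put $\delta_i:=t_i-t_{i-1}$.
For $\vec b\in\{1,\ldots,M\}^4$, put $g_{\vec b}:=g_{b_1}\otimes\cdots\otimes g_{b_4}$, and define $g'_{\vec b}$ likewise.
Expanding the finite sum $V_i^4$ and using independence, \eqref{e.mom}, and \eqref{e.centered}, we get
\begin{align*}
	\E V_i^4
	=
	\sum_{\vec b}\Ip{g_{\vec b},\
	\cQ(\delta_1)\,\Pi_{k_1}^{\otimes4}\cdots
	\Pi_{k_{i-1}}^{\otimes4}\,\cW(\delta_i)\,\Pi_{k_i}^{\otimes4}
	\cdots\Pi_{k_{N-1}}^{\otimes4}\,\cQ(\delta_N)\,g'_{\vec b}},
\end{align*}
where the $i$th interval carries $\cW$ and all others carry $\cQ$.
Now take the iterated limit of \eqref{e.ck} in \eqref{e.lindeberg}.
The left side converges by bounded convergence.
On the right side the projections disappear, and the factors $\cQ$ combine by Proposition~\ref{p.sg}.
All $|g_b|$ and $|g'_b|$ are bounded by a multiple of $\hk(1,\cdot)$, and the remaining kernels are nonnegative.
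Hence, with $\psi:=\hk(1,\cdot)^{\otimes4}$ and a constant $c(f)$ that depends only on \eqref{e.f},
\begin{align*}
	\big|\E e^{\img Z_{s,t}f}-\E e^{\img\tZ_{s,t}f}\big|
	\leq
	c(f)\sum_{i=1}^N\Ip{\psi,\ \cQ(t_{i-1}-s)\,\cW(\delta_i)\,\cQ(t-t_i)\,\psi}.
\end{align*}
As $G$ is dense, the mesh can be made arbitrarily small.
So \eqref{e.goal} follows from the next lemma, applied with $\tau=t-s$ to the shifted partition.

\begin{lem}\label{l.key}
Fix $\tau>0$.
For partitions $0=t_0<\cdots<t_N=\tau$,
\begin{align*}
	\sum_{i=1}^N\Ip{\psi,\ \cQ(t_{i-1})\,\cW(t_i-t_{i-1})\,\cQ(\tau-t_i)\,\psi}
	\longrightarrow0
	\qquad\text{as }\delta:=\max_i(t_i-t_{i-1})\to0.
\end{align*}
\end{lem}

\subsection{Proof of Lemma~\ref{l.key}}
\label{s.key}
The proof rests on the identity
\begin{align}
	\label{e.extend}
	\cQ(s)\,\cA(t)=\cA(s+t),
	\qquad s\geq0,\ t>0.
\end{align}
This is trivial for $s=0$, so let $s>0$.
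Write $\cF^\sharp(s,t):=\cF(s+t)$.
For such two-time kernels, let convolution from the left act on $s$, and convolution from the right act on $t$.
Splitting the integral $(\cF*\cG)(s+t)$ at $u=s$ gives the product rule
\begin{align*}
	(\cF*\cG)^\sharp=\cF^\sharp*\cG+\cF*\cG^\sharp.
\end{align*}
Multiplying \eqref{e.renewal} by $4\pi\,\cT(s+t)=4\pi\,\cT(s-u)\cT(u+v)\cT(t-v)$ gives $\cJ^\sharp=\cJ*\cD^\sharp*\cJ$.
Apply the product rule to each word $\cJ*\cS*\cdots*\cS*\cJ$ in $\cK$.
When $\sharp$ falls on a factor $\cS$, we get two words joined by $\cS^\sharp$.
When it falls on a factor $\cJ$, we get two words joined by $\cD^\sharp$.
Every ordered pair of words arises exactly once in each way, so $\cK^\sharp=\cK*(\cD+\cS)^\sharp*\cK$.
Therefore
\begin{align*}
	\cA^\sharp=\cI^\sharp*\cK+\cI*\cK*(\cD+\cS)^\sharp*\cK.
\end{align*}
By \eqref{e.heat}, the right side at $(s,t)$ equals $\cP(s)\cA(t)+(\cI*\cK*\cI^\top)(s)\,\cA(t)$.
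This proves \eqref{e.extend}.

Next consider the kernel that counts switches,
\begin{align*}
	\cN:=\cA*\cS*\cA^\top=\cI*\cK*\cS*\cK*\cI^\top.
\end{align*}
A diagram of length $m$ appears in $\cN$ exactly $m-1$ times, once for each of its factors $\cS$.
Every diagram in $\cW$ has $m\geq2$, because one pair cannot cover four particles.
Hence $\cW\leq\cN$, that is,
\begin{align*}
	\cW(t-s)\leq\iint_{s<u<v<t}\d u\,\d v\ \cA(u-s)\,\cS(v-u)\,\cA(t-v)^\top.
\end{align*}
For $0\leq s<t\leq\tau$, compose with $\cQ(s)$ on the left and $\cQ(\tau-t)$ on the right.
By \eqref{e.extend} and its transpose, the integrand loses its dependence on $s$ and $t$:
\begin{gather*}
	\Ip{\psi,\ \cQ(s)\,\cW(t-s)\,\cQ(\tau-t)\,\psi}
	\leq\iint_{s<u<v<t}\d u\,\d v\ \rho(u,v),
\\
	\rho(u,v):=\Ip{\psi,\ \cA(u)\,\cS(v-u)\,\cA(\tau-v)^\top\psi}.
\end{gather*}
The triangles $\{t_{i-1}<u<v<t_i\}$ are disjoint and lie in the strip $\{v-u\leq\delta\}$.
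The sum in the lemma is therefore nonnegative and at most
\begin{align}
	\label{e.strip}
	\iint_{0<u<v<\tau}\d u\,\d v\ \rho(u,v)\,\ind_{v-u\leq\delta}.
\end{align}

It remains to check that the full integral $\iint\rho=\ip{\psi,\cN(\tau)\psi}$ is finite.
For $0<r\leq1$ we have $\hk(1,\cdot)\leq2\,\hk(1+r,\cdot)$, so $\psi\leq16\,\cP(r)\psi$.
Also $\cN(\tau)\cP(r)\leq\cN(\tau+r)$, because the last factor $\cI^\top$ of $\cN$ absorbs $\cP(r)$ by \eqref{e.heat}.
Averaging over $r$ gives, for $\lambda>0$,
\begin{align*}
	\ip{\psi,\cN(\tau)\psi}
	\leq16\int_0^1\d r\,\ip{\psi,\cN(\tau+r)\psi}
	\leq16\,e^{\lambda(\tau+1)}\,
	\Ip{\psi,\ \widehat{\cA}(\lambda)\,\widehat{\cS}(\lambda)\,\widehat{\cA}(\lambda)^\top\psi}.
\end{align*}
This is finite for large $\lambda$ by Lemma~\ref{l.laplace}.
By dominated convergence, \eqref{e.strip} tends to zero with $\delta$.
This proves Lemma~\ref{l.key}, and with it Theorems~\ref{t.dense} and~\ref{t.main}.
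\qed

\appendix
\section{}

\begin{proof}[Proof of \eqref{e.renewal}]
From \eqref{e.J}, $\widehat{\jfn}(\lambda)=\int_0^\infty\d u\,e^{\theta u}\lambda^{-u}=1/(\log\lambda-\theta)$ for $\lambda>e^\theta$.
Take $e^\theta<\lambda<\lambda'$.
For any $\phi\geq0$,
\begin{align*}
	\int_0^\infty\!\!\int_0^\infty\d s\,\d t\ e^{-\lambda s-\lambda't}\phi(s+t)
	=\int_0^\infty\d r\,\phi(r)\,\frac{e^{-\lambda r}-e^{-\lambda'r}}{\lambda'-\lambda}.
\end{align*}
Use this with $\phi=\jfn$ and with $\phi(r)=1/r$.
The two sides of \eqref{e.renewal} then have Laplace transforms
\begin{align*}
	\frac{\widehat{\jfn}(\lambda)-\widehat{\jfn}(\lambda')}{\lambda'-\lambda}
	\qquad\text{and}\qquad
	\widehat{\jfn}(\lambda)\,\frac{\log\lambda'-\log\lambda}{\lambda'-\lambda}\,\widehat{\jfn}(\lambda'),
\end{align*}
which are equal.
So \eqref{e.renewal} holds almost everywhere, and it suffices to note that both sides are continuous.
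This is clear on the left.
On the right, substitute $s-u=sa$ and $t-v=tb$.
Since $r\,\jfn(r)$ is increasing, for $s,t\in[1/R,R]$ the new integrand is at most $R^3\,\jfn(Ra)\,\jfn(Rb)/(2-a-b)$, which is integrable on $(0,1)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.laplace}]
We first bound $\widehat{\cS}$.
Take distinct pairs $\alpha=\{i,j\}$ and $\beta=\{k,l\}$, labeled so that $i\notin\beta$.
Let $w(y):=|y_k-y_l|^{-1}$ on $H_\alpha$ and $w'(y'):=|y'_i-y'_j|^{-1}$ on $H_\beta$.
Splitting the integral at $|y'_i-y'_j|=\sqrt t$ shows that $\int_{\R^2}\d y'_i\,\hk(t,y_i-y'_i)\,w'(y')\leq2t^{-1/2}$.
Integrating next over the other coordinates of $H_\beta$, and then over $t$, we find
\begin{align*}
	\int_0^\infty\d t\int_{H_\beta}\d y'\,\cP(t,y,y')\,w'(y')
	\leq\int_0^\infty\d t\ 2t^{-1/2}\,\hk(2t,y_k-y_l)
	=\frac{w(y)}{\sqrt\pi}.
\end{align*}
The same bound holds with the roles of $(\alpha,w)$ and $(\beta,w')$ exchanged.
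By Schur's test, each block of $\widehat{\cS}(\lambda)$ has norm at most $1/\sqrt\pi$.
Hence $\norm{\widehat{\cS}(\lambda)}$ is bounded uniformly in $\lambda>0$.

The restriction $\cI_\alpha(t)$ of $\cI(t)$ to $L^2(H_\alpha)$ satisfies $\cI_\alpha(t)^\top\cI_\alpha(t)=\cT(2t)/(8\pi t)$ on $H_\alpha$, by \eqref{e.heat}.
So $\norm{\cI_\alpha(t)}\leq(8\pi t)^{-1/2}$, and $\widehat{\cI}(\lambda)$ is bounded for every $\lambda>0$.
Finally, $\norm{\widehat{\cJ}(\lambda)}\leq4\pi/(\log\lambda-\theta)$ tends to zero as $\lambda\to\infty$.
For large $\lambda$, the series
$
	\widehat{\cA}=\widehat{\cI}\,\widehat{\cJ}\sum_{m\geq0}(\widehat{\cS}\widehat{\cJ})^m
$
therefore converges in norm.
\end{proof}

\end{document}
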